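\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Big\lVert#1\Big\rVert}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Embedding into spaces with the shift property]{A short proof of Rosendal's embedding theorem for bases with the shift property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosendal used weakly null trees to characterise the separable reflexive Banach spaces that embed into a reflexive space with an unconditional basis having the shift property. We give a short, self-contained proof. It takes place inside the given space, rests on one inequality for skipped blocks of a Markushevich basis, and needs neither Zippin's embedding theorem nor Ramsey theory.
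\end{abstract}

\maketitle

\section{Bases with the shift property}

A normalised unconditional basis has the \emph{shift property} if
\begin{quote}
\emph{normalised block sequences $(x_n)$ and $(y_n)$ are equivalent whenever there are intervals $I_1<I_2<\dots$ such that $x_n$ and $y_n$ are both supported in $I_n$.}
\end{quote}
Besides the bases of $c_0$ and $\ell_p$, the standard examples are those of Tsirelson's space and its dual \cite{CJT}. Several equivalent forms of the property are collected in \cite[Theorem 1]{Ros}; the one above is condition (5) there.

A \emph{weakly null tree} in a Banach space is a non-empty set $T$ of finite sequences of unit vectors, closed under initial segments, such that for each $t\in T$ the set $\{x: t\cat x\in T\}$ can be enumerated as a weakly null sequence. A \emph{branch} of $T$ is an infinite sequence whose finite initial segments all lie in $T$. Extending work of E.~Odell and Th.~Schlumprecht on $\ell_p$-sums \cite{OS}, C.~Rosendal proved the following.

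\begin{thm}[{\cite[Theorem 3]{Ros}}]\label{main}
Let $E$ be a separable reflexive Banach space in which every weakly null tree has a branch $(x_i)_{i=1}^\infty$ with $(x_{2i-1})_{i=1}^\infty\sim(x_{2i})_{i=1}^\infty$. Then $E$ embeds into a reflexive space with an unconditional basis having the shift property.
\end{thm}

The proof in \cite{Ros}, the only one we know of, first places $E$ in a reflexive space with a finite-dimensional decomposition, using a refinement \cite{OS} of M.~Zippin's embedding theorem \cite{Zip}. It then applies a Ramsey theorem for coanalytic sets of approximate block sequences \cite{IAG} and the decomposition result \cite[Corollary 4.4]{OS}.

The proof below uses none of these. We derive from the hypothesis a single inequality for exact blocks in $E$ (Proposition \ref{skipped}). This inequality provides a sequence space with the shift property, and it also gives both estimates for an embedding defined by quotient maps. Apart from elementary functional analysis, we quote two classical results.
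\begin{itemize}
\item (A.~Markushevich; see \cite[Proposition 1.f.3]{LT}.) Every separable infinite-dimensional Banach space has a biorthogonal system $(e_l,e_l^*)_{l=1}^\infty$ such that the $e_l$ are unit vectors with dense linear span and the $e_l^*$ separate points.
\item (R.~C.~James; see \cite[Section 3.3]{AK}.) An unconditional basis of a non-reflexive space has a normalised block sequence equivalent to the unit vector basis of $c_0$ or $\ell_1$.
\end{itemize}

Several of the ideas come from earlier work. Markushevich bases were used in place of Zippin's theorem by W.~B.~Johnson and B.~Zheng \cite{JZ} and by Schlumprecht \cite{Sch}, whose construction also uses overlapping intervals of coordinates. The passage from trees to skipped blocks is due to Odell and Schlumprecht \cite{OS}; we carry it out by the argument of D.~Gale and F.~M.~Stewart for closed games \cite{GS}. Lemma \ref{gap} is a variant of a compactness argument of Johnson \cite{Joh} (compare \cite[Lemmas 3.1 and 3.2]{Sch}). The form of the target space, and the splitting into three classes in Lemma \ref{sum}, are Rosendal's.

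Scalars may be real or complex, $\N=\{1,2,\dots\}$, and intervals are intervals of integers. We write $(x_i)\sim_K(y_i)$ if
$$
K^{-1}\Norm{\sum a_iy_i}\leqslant\Norm{\sum a_ix_i}\leqslant K\Norm{\sum a_iy_i}
$$
for all finitely supported $(a_i)$, and $(x_i)\sim(y_i)$ if this holds for some $K$. Defining equivalence by convergence of series would not change the hypothesis of Theorem \ref{main}, because every weakly null tree contains one whose branches are all basic.

We begin with the target space. Say that a basis satisfies $(\mathrm S_K)$ if
$$
\Norm{\sum_{n=1}^r x_n}\leqslant K\Norm{\sum_{n=1}^r y_n}
$$
whenever $I_1<\dots<I_r$ are finite intervals, $x_n$ and $y_n$ are supported in $I_n$, and $\norm{x_n}\leqslant\norm{y_n}$. This clearly implies the shift property.

Let $V$ be a sequence space whose unit vectors form a normalised $1$-unconditional basis, and let $k_i\in\N$. Then $Z=\big(\sum_i\ell_\infty^{k_i}\big)_V$ is the space of sequences $z=(z(i))_{i=1}^\infty$ with $z(i)\in\ell_\infty^{k_i}$ and $\hat z=(\norm{z(i)}_\infty)_{i=1}^\infty\in V$, normed by $\norm z=\norm{\hat z}_V$. The unit vectors of the summands, listed in their natural order, form a normalised $1$-unconditional basis of $Z$.

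\begin{lemma}\label{sum}
If $V$ is reflexive and its basis satisfies $(\mathrm S_K)$, then $Z$ is reflexive and its basis satisfies $(\mathrm S_{2K+1})$.
\end{lemma}

\begin{proof}
Let $I_n,x_n,y_n$ be as in the definition, for the basis of $Z$. Let $A$ be the set of $n$ for which $I_n$ lies within one summand. The norm of the $i$th component of $\sum_Ax_n$ is the maximum of $\norm{x_n}$ over those $n\in A$ for which $I_n$ lies in the $i$th summand, and likewise for $\sum_Ay_n$. Hence $\norm{\sum_Ax_n}\leqslant\norm{\sum_Ay_n}$.

Distribute the remaining indices alternately into sets $B_1$ and $B_2$, and let $B$ be either set. No summand meets two of the intervals $I_n$, $n\in B$. So $\norm{\sum_Bx_n}=\norm{\sum_B\hat x_n}_V$, likewise for the $y_n$, and $(\mathrm S_K)$ in $V$ gives $\norm{\sum_Bx_n}\leqslant K\norm{\sum_By_n}$. Adding the three estimates and using $1$-unconditionality, we obtain $(\mathrm S_{2K+1})$.

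Every normalised block sequence in $Z$ has a subsequence $(z_n)$ no two terms of which meet the same summand. It is equivalent to the sequence $(\hat z_n)$ in $V$, and so spans a reflexive space. By James's theorem, $Z$ is reflexive.
\end{proof}

\section{Skipped blocks of a Markushevich basis}

From now on $E$ satisfies the hypothesis of Theorem \ref{main}, and we may assume that it is infinite-dimensional. Fix a system $(e_l,e_l^*)$ as in Markushevich's theorem. For $I\subseteq\N$, let $E_I$ be the linear span, not closed, of $\{e_l:l\in I\}$. Any sequence of unit vectors $x_k\in E_{(k,\infty)}$ is weakly null, because $E$ is reflexive and each weak cluster point is annihilated by every $e_l^*$.

Integers $0=m_0<m_1<\dots$ determine a \emph{blocking} $F_j=E_{(m_j,m_{j+1}]}$, $j\geqslant0$, with bounded projections
$$
P_jx=\sum_{m_j<l\leqslant m_{j+1}}e_l^*(x)e_l
$$
of $E$ onto $F_j$. We write $F_J$ for the linear span of the $F_j$, $j\in J$. Non-empty finite intervals $J_1<J_2<\dots$ in $\N$ are \emph{skipped} if $\max J_i+1<\min J_{i+1}$ for all $i$. Note that they never contain $0$.

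\begin{prop}\label{skipped}
There are a blocking $(F_j)_{j=0}^\infty$ and a constant $C\geqslant1$ such that
\begin{equation}\tag{$*$}\label{star}
\Norm{\sum_{i=1}^rx_i}\leqslant C\Norm{\sum_{i=1}^ry_i}
\end{equation}
whenever $J_1<\dots<J_r$ are skipped, $x_i,y_i\in F_{J_i}$ and $\norm{x_i}\leqslant\norm{y_i}$.
\end{prop}

\begin{proof}
Call a finite or infinite sequence $(x_i)$ of unit vectors \emph{$K$-balanced} if $(x_{2i-1})_{i=1}^r\sim_K(x_{2i})_{i=1}^r$ whenever $2r$ does not exceed its length.

We claim that, for some $K\in\N$, every weakly null tree has a $K$-balanced branch. Otherwise, choose for each $K$ a weakly null tree $T_K$ with no such branch. Each branch of $T_K$ has a shortest initial segment that is not $K$-balanced, and this segment has even length. Cut $T_1$ at these nodes and attach a copy of $T_2$ to each of them. Cut the copies of $T_2$ at their corresponding nodes, attach copies of $T_3$, and so on. We obtain a weakly null tree whose branches have the form $t_1\cat t_2\cat\cdots$, where $t_K$ has even length and is not $K$-balanced. This contradicts the hypothesis on $E$.

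Fix such a $K$. Call a finite sequence $s$ of unit vectors \emph{safe} if every weakly null tree has a branch $b$ for which $s\cat b$ is $K$-balanced. The empty sequence is safe, and safe sequences are $K$-balanced. Moreover, for each safe $s$ there is $\nu(s)\in\N$ such that
$$
s\cat x\ \text{ is safe for every unit vector }x\in E_{(\nu(s),\infty)}.
$$
Indeed, if not, there are distinct unit vectors $x_k\in E_{(k,\infty)}$ and weakly null trees $T'_k$ witnessing that $s\cat x_k$ is not safe. Then $\{\emptyset\}\cup\{x_k\cat t: k\in\N,\ t\in T'_k\}$ is a weakly null tree witnessing that $s$ is not safe.

We now choose the blocking. For each non-empty finite interval $I\subseteq\N$, fix a finite $2^{-\min I}/(2K^2)$-net $D_I=-D_I$ in the unit sphere of $E_I$. Suppose $m_j$ has been chosen, starting with $m_0=0$. Let $\Sigma_j$ be the finite set of safe sequences of length at most $m_j$ with terms in
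$$
\{e_l: l\leqslant m_j\}\cup\bigcup_{I\subseteq[1,m_j]}D_I.
$$
Choose $l>m_j$ exceeding $\nu(s)$ for all $s\in\Sigma_j$, and put $w_j=e_l$. Then choose $m_{j+1}>l$ exceeding $\nu(s\cat w_j)$ for all $s\in\Sigma_j$. Thus $w_j\in F_j$, and
\begin{equation}\label{step}
s\cat w_j\cat x\ \text{ is safe for all $s\in\Sigma_j$ and all unit vectors }x\in F_{(j,\infty)}.
\end{equation}

Let $J_1<\dots<J_r$ be skipped. Write $F_{J_i}=E_{I_i}$ and put $u_i=w_{\min J_i-1}$. For any $d_i\in D_{I_i}$, the sequence $(u_1,d_1,\dots,u_r,d_r)$ is safe. This follows by induction from \eqref{step}: the terms preceding $u_i$ have disjoint supports in $[1,m_j]$, where $j=\min J_i-1$, so they form an element of $\Sigma_j$. Hence $(d_i)\sim_K(u_i)$. The same holds for $(\pm d_i)$ with any choice of signs, and averaging over two such choices gives
$$
\max_i|a_i|\leqslant K\Norm{\sum a_iu_i}\quad\text{for all scalars }a_i.
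$$
Given arbitrary unit vectors $x_i\in F_{J_i}$, pick $d_i\in D_{I_i}$ with $\norm{x_i-d_i}\leqslant2^{-i}/(2K^2)$. Then $\norm{\sum a_i(x_i-d_i)}\leqslant\frac1{2K}\norm{\sum a_iu_i}$, so $(x_i)\sim_{2K}(u_i)$.

Since the $u_i$ depend only on the $J_i$, this proves \eqref{star} with $C=4K^2$ when $\norm{x_i}=\norm{y_i}$ for all $i$. In general, write $x_i=t_ix_i'$ with $0\leqslant t_i\leqslant1$, $x_i'\in F_{J_i}$ and $\norm{x_i'}=\norm{y_i}$. Then $\sum x_i$ is a convex combination of the vectors $\sum\pm x_i'$, and \eqref{star} follows.
\end{proof}

\section{Opening gaps}

Fix $(F_j)$ and $C$ as in Proposition \ref{skipped}. To apply \eqref{star} to a general vector, we perturb it so that some of its components vanish.

\begin{lemma}\label{gap}
For all $m\in\N$ and $\eps>0$ there is $n\geqslant m+2$ with the following property. If $\norm x\leqslant1$, then there are $j\in(m,n)$ and $z\in F_{(m,n)}$ with $\norm z<\eps$ and $P_jz=P_jx$.
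\end{lemma}

\begin{proof}
For $m<j<n$, let $U_{j,n}$ be the set of $x\in E$ for which such a $z$ exists. Since $P_j$ maps $F_{(m,n)}$ onto $F_j$, the set $U_{j,n}$ is the preimage under $P_j$ of an open subset of $F_j$, and so is weakly open. It increases with $n$. By weak compactness of the unit ball, it suffices to show that the sets $U_{j,n}$ cover $E$.

Let $x\in E$ and $Q=\mathrm{Id}-P_0-\dots-P_m$. Choose $u\in E_\N$ with $\norm{Q(x-u)}<\eps$, then $j>m$ with $P_ju=0$, and finally $u_k\in E_\N$ converging to $x$. The vectors
$$
z_k=Q(u_k-u)+P_j(x-u_k)\in F_{(m,\infty)}
$$
satisfy $P_jz_k=P_jx$ and converge to $Q(x-u)$. So $\norm{z_k}<\eps$ for some $k$, and $x\in U_{j,n}$ for large $n$.
\end{proof}

By Lemma \ref{sum}, the next statement implies Theorem \ref{main}.

\begin{thm}
The space $E$ embeds into some $\big(\sum_i\ell_\infty^{k_i}\big)_V$, where $V$ is isomorphic to a subspace of $E$ and has a normalised $1$-unconditional basis satisfying $(\mathrm S_{C^2})$.
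\end{thm}

\begin{proof}
Put $\eps=1/(6C^2)$, $n_0=0$ and $n_1=1$. For $i\geqslant1$, obtain $n_{i+1}$ by applying Lemma \ref{gap} to $n_i$ and $2^{-i}\eps$, and pick a unit vector $v_i\in F_{n_i}$. Let $V$ be the completion of $c_{00}$ under the norm
$$
\norm a_V=\sup\Big\{\Norm{\sum b_iv_i}: |b_i|\leqslant|a_i|\text{ for all }i\Big\}.
$$
Its unit vectors form a normalised $1$-unconditional basis. The singletons $\{n_i\}$, $i\geqslant1$, are skipped, so \eqref{star} gives
\begin{equation}\label{V}
\Norm{\sum a_iv_i}\leqslant\norm a_V\leqslant C\Norm{\sum a_iv_i}.
\end{equation}
Thus $V$ is isomorphic to a subspace of $E$.

To check $(\mathrm S_{C^2})$, let $a^k$ and $c^k$ be supported in the $k$th of finitely many successive intervals, with $\norm{a^k}_V\leqslant\norm{c^k}_V$, and let $|b^k_i|\leqslant|a^k_i|$. By \eqref{V}, $\norm{\sum_ib^k_iv_i}\leqslant C\norm{\sum_ic^k_iv_i}$ for each $k$. Successive intervals $[p,q]$ give skipped intervals $[n_p,n_q]$, so \eqref{star} yields
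$$
\Norm{\sum_{k,i}b^k_iv_i}\leqslant C^2\Norm{\sum_{k,i}c^k_iv_i}\leqslant C^2\Norm{\sum_kc^k}_V.
$$
Taking the supremum over the $b^k$ gives $(\mathrm S_{C^2})$.

For $i\geqslant1$ let $W_i=(n_{i-1},n_{i+1})$. On the space $X=F_\N$, define seminorms
$$
p_i(x)=\operatorname{dist}\big(x,F_{\N\setminus W_i}\big),\qquad N(x)=\big\lVert(p_i(x))_{i=1}^\infty\big\rVert_V.
$$
For each $x\in X$, only finitely many $p_i(x)$ are non-zero. We claim that
\begin{equation}\label{claim}
\frac1{2C^2}\norm x\leqslant N(x)\leqslant4C\norm x\qquad(x\in X).
\end{equation}

Let $x\in X$ be a unit vector. For $i\geqslant1$, choose $j_i\in(n_i,n_{i+1})$ and $z_i\in F_{(n_i,n_{i+1})}$ with $\norm{z_i}<2^{-i}\eps$ and $P_{j_i}z_i=P_{j_i}x$. As $x$ is finitely supported, we may take $z_i=0$ for large $i$. Put $y=x-\sum z_i$. Since $p_l(z_i)\leqslant\norm{z_i}$, and $p_l(z_i)=0$ unless $l\in\{i,i+1\}$, we have
\begin{equation}\label{error}
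\norm{x-y}\leqslant\eps\quad\text{and}\quad N(x-y)\leqslant2\eps.
\end{equation}
Also $P_{j_i}y=0$ for all $i\geqslant1$. So $y$ is a finite sum $\sum_{i\geqslant1}y_i$ with $y_i\in F_{(j_{i-1},j_i)}$, where we set $j_i=0$ and $y_i=0$ for $i\leqslant0$. The intervals $(j_{i-1},j_i)$, $i\geqslant1$, are skipped, and $v_i\in F_{(j_{i-1},j_i)}$.

We first bound $N(y)$ from below. Let $u\in F_{\N\setminus W_i}$. Since $[j_{i-1},j_i]\cap\N\subseteq W_i$, we can write
$$
y-u=y'+y_i+y'',\qquad y'\in F_{(0,j_{i-1})},\quad y''\in F_{(j_i,\infty)},
$$
with $y'$ absent when $i=1$. Comparing this sum with $0+y_i+0$ in \eqref{star} gives $\norm{y_i}\leqslant C\norm{y-u}$. Hence $\norm{y_i}\leqslant Cp_i(y)$, and a second use of \eqref{star} gives
\begin{equation}\label{lower}
\norm y\leqslant C^2\Norm{\sum p_i(y)v_i}\leqslant C^2N(y).
\end{equation}

For the upper bound, let
$$
L_i=(j_{i-2},j_{i+1}),\qquad g_i=y_{i-1}+y_i+y_{i+1}\in F_{L_i}\qquad(i\geqslant0).
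$$
For $i\geqslant1$ we have $W_i\subseteq L_i$ and $y-g_i\in F_{\N\setminus L_i}$, so $p_i(y)\leqslant\norm{g_i}$. As $i\geqslant0$ runs through a residue class modulo $3$, the $L_i$ are skipped and the $g_i$ add up to $y$. If $|b_i|\leqslant p_i(y)$ for $i\geqslant1$, then \eqref{star} therefore bounds the norm of the sum of the $b_iv_i$ over each class by $C\norm y$ (use the zero vector for $i=0$). Thus
\begin{equation}\label{upper}
N(y)\leqslant3C\norm y.
\end{equation}
Combining \eqref{error}, \eqref{lower} and \eqref{upper}, we get
$$
\frac1{2C^2}\leqslant\frac{1-\eps}{C^2}-2\eps\leqslant N(x)\leqslant3C(1+\eps)+2\eps\leqslant4C,
$$
which proves \eqref{claim}.

Each $p_i$ vanishes on a subspace of finite codimension in $X$. So there is a linear map $R_i\colon X\to\ell_\infty^{k_i}$, for some $k_i$, with $\frac12p_i(x)\leqslant\norm{R_ix}_\infty\leqslant p_i(x)$. By \eqref{claim}, the map $x\mapsto(R_ix)_{i=1}^\infty$ extends to an isomorphic embedding of $\overline X=\ker P_0$ into $Z=\big(\sum_i\ell_\infty^{k_i}\big)_V$. Finally, $E=F_0\oplus\overline X$, and increasing $k_1$ by $\dim F_0$ replaces $Z$ by a space isomorphic to $F_0\oplus Z$, into which $E$ embeds.
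\end{proof}

\end{document}
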